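\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bn}[1]{\binom{2n}{n-#1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\theoremstyle{plain}
\numberwithin{subsection}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the Gram determinant of curves in a disc with two holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki and Zhu attached a Gram determinant in eight variables to the crossingless matchings in a disc with two holes, and asked for its factorisation. We factorise it into irreducible polynomials in every rank. We deduce their divisibility conjectures and find the largest power of each determinant that divides the next. We also give a product formula for any number of holes.
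\end{abstract}

\maketitle

\section*{Introduction}

Two crossingless matchings of the same $2n$ points can be glued to give a system of closed curves, and weighting these curves defines a bilinear form. For matchings in a disc its determinant is the meander determinant \cite{DF,We}. For a disc with one hole it is a product of quadratics in Chebyshev polynomials, with exponents $\bn{j}$ \cite{MS,CP}.

Przytycki and Zhu \cite{PZ} introduced the Gram matrix $G_n$ for a disc with two holes in 2008. They proved that $\det G_{n-1}$ divides $\det G_n$, and left open whether its square does \cite[\S6]{PZ}. They also made three conjectures \cite[\S7]{PZ}:
\begin{enumerate}
\item[(a)] the $\bn{1}$th power of $\det G_1$ divides $\det G_n$;
\item[(b)] the factors that first appear in $\det G_{n-1}$ divide $\det G_n$ to the power $2n$;
\item[(c)] $\det G_n$ is a product of polynomials with the exponents $\bn{j}$ of the one-hole formula.
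\end{enumerate}
We know of no later progress on these questions. In this paper we prove all three statements, and we determine all the irreducible factors of $\det G_n$ with their multiplicities. (Their form of (c) also asks for the factors to be written as differences of squares with prescribed symmetries. We make no claim about that side condition.)

Our strategy has parallels in the work of Green, Martin and Parker on the symplectic blob algebra \cite{GMP}. They detect a factor of a Gram determinant by a special vector in the least rank where it occurs, carry it to all ranks by globalisation, and choose parameters in which the conditions become quantum numbers. We work in the annular Temperley--Lieb category, where the extra parameter is an eigenvalue $u$ of rotation.

Parts of the generic picture are known. Lowest weight vectors for annular modules appear in \cite{GL,Jo}, and projectors onto them in \cite{LM}. Ikhlef and Morin-Duchesne \cite{IM} decomposed modules with two marked points for generic parameters. Nivesvivat, Ribault and Jacobsen \cite{NRJ} observed numerically that four-point structure constants of loop models are polynomial in the loop weights, up to explicit factors. Roux, Jacobsen and Saleur \cite{RJS} recently expressed these constants using projectors, and evaluated the cases corresponding to $j\le2$ below. What the conjectures require in addition is exact control of denominators in every rank. We obtain this by making $u$ an indeterminate and comparing two bounds on the poles.

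Section~\ref{s:review} recalls the objects involved, and section~\ref{s:main} states the results. In section~\ref{s:glob} we block diagonalise the form over a field. In section~\ref{s:good} we remove the denominators, which proves the product formula. Section~\ref{s:irr} finds the irreducible factors.

\section{Review}\label{s:review}

We write $T_m$ for the Chebyshev polynomial in $d$ given by $T_0=2$, $T_1=d$ and $T_{m+1}=dT_m-T_{m-1}$.

\subsection{The Gram matrix of planar curves}

Fix a disc with $k\ge1$ labelled holes. In \emph{rank} $n$ we mark $2n$ boundary points, numbered modulo $2n$. The interval between points $p$ and $p+1$ is called \emph{position} $p$. A \emph{state} consists of $n$ non-crossing chords pairing the points (its \emph{shape}), together with an assignment of each hole to one of the $n+1$ regions. The regions and chords are the vertices and edges of a tree. A leaf of this tree meets the boundary in a single position.

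Gluing a state $b$ to the mirror image of a state $b'$ gives closed curves on a sphere with $k$ \emph{inner} and $k$ \emph{outer} holes. Each curve splits the holes into two sets, and each unordered splitting is given its own indeterminate \emph{weight}. The trivial splitting has weight $d$, and the splitting into inner and outer holes has weight $z$. Let $\langle b,b'\rangle$ be the product of the weights of the curves, and let $G_n$ be the matrix $(\langle b,b'\rangle)$. There are at most $n$ curves, with equality exactly when $b$ and $b'$ have the same shape.

For $k=2$ we call the inner holes $A,B$ and their mirror images $A',B'$. The weights are named as in \cite{PZ}:
\[
\begin{array}{c|cccccccc}
\text{one side}&\emptyset&A&B&A'&B'&AA'&AB&AB'\\ \hline
\text{weight}&d&x_1&y_1&x_2&y_2&z_1&z_2=z&z_3
\end{array}
\]

\subsection{The annular Temperley--Lieb category}

An \emph{$(m,n)$-diagram} is an isotopy class of crossingless tangles in an annulus, with $2m$ inner and $2n$ outer end points. Diagrams compose by nesting, and a contractible loop is replaced by $d$. The reflection $D\mapsto D^*$ exchanges the two boundary circles. In rank $n\ge1$, the rotation $\tau$ joins each inner point $p$ to the outer point $p+1$, so that $\tau^*=\tau^{-1}$. The full twist $\tau^{2n}$ commutes with all diagrams.

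A \emph{cap at position $p$} is an $(n,n-1)$-diagram that joins the inner points $p$ and $p+1$ by a short arc and has all its other strings propagating. A diagram is \emph{monic} if it has no loops and every inner point lies on a propagating string. A diagram that joins two inner points factors through a cap.

For $j\ge1$, right multiplication by $\tau$ acts freely on the monic $(j,n)$-diagrams, with $\bn{j}$ orbits. Fix a set $\cC_{j,n}$ of orbit representatives, with $\cC_{j,j}=\{1\}$. Let $\cC_{0,n}$ be the set of all $\binom{2n}{n}$ monic $(0,n)$-diagrams.

For $j\ge1$ define a matrix $\cG_{j,n}(u)$ indexed by $\cC_{j,n}$. Its $(c,c')$ entry is $d^au^b$ if $c^*c'=d^a\tau^b$, and is $0$ if $c^*c'$ factors through a cap. For $j=0$, the entry of $\cG_{0,n}(z)$ is $d^az^b$ when $c^*c'$ consists of $a$ contractible and $b$ essential loops. These are the Gram matrices of the cell modules.

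\begin{thm}[\cite{MS,GL}; see also \cite{CP,MSA}]\label{t:cell}
For $1\le j\le n$ we have
\[
\det\cG_{0,n}(z)=\prod_{m=1}^n(T_m^2-z^2)^{\bn{m}},\qquad
\det\cG_{j,n}(u)=\prod_{m=j+1}^n(T_{2m}-u^2-u^{-2})^{\bn{m}}.
\]
\end{thm}

\section{Factorising the Gram determinant}\label{s:main}

\subsection{The factorisation}

Let $j\ge1$ and $u^{2j}=1$. If $u^2=1$, put $c_{j,u}=1$. Otherwise put
\[
c_{j,u}=\prod_r\bigl(d-2\cos(\pi r/j)\bigr),
\]
where $r$ runs over those integers $0<r<j$ for which $u^2$ is a power of $e^{2\pi\mathrm{i}r/j}$. The expressions $P_{j,u}$ below do not depend on $n$. They are given by the finite formulae \eqref{e:P} and \eqref{e:explicit}.

\begin{thm}\label{t:main}
Let $k=2$.
\begin{enumerate}
\item[(i)] Each $P_{j,u}$ is a complex polynomial in the eight weights, the polynomial $\Lambda_j=\prod_{u^{2j}=1}P_{j,u}$ has integer coefficients, and
\begin{equation}\label{e:product}
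\det G_n=\prod_{j=1}^n\Lambda_j^{\bn{j}}.
\end{equation}
\item[(ii)] We have $P_{j,u}=c_{j,u}P^\circ_{j,u}$, where $P^\circ_{j,u}$ is irreducible over $\C$ and has degree $j$ in $z_1$.
\item[(iii)] The polynomials $P^\circ_{j,u}$ and $P^\circ_{j',u'}$ are proportional if and only if $j'=j$ and $u'=u^{\pm1}$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $k=2$ and $n\ge2$.
\begin{enumerate}
\item[(i)] The largest power of $\det G_1$ dividing $\det G_n$ has exponent $\bn{1}$.
\item[(ii)] If $H$ divides $\det G_{n-1}$ and is coprime to $\det G_{n-2}$, then $H^{2n}$ divides $\det G_n$.
\item[(iii)] The largest power of $\det G_{n-1}$ dividing $\det G_n$ is the fourth if $n=2$, and the third if $n\ge3$.
\end{enumerate}
\end{cor}

\begin{proof}
By the theorem, $\Lambda_1=\det G_1$ is coprime to every other $\Lambda_j$, which gives (i). In (ii), $H$ must divide $\Lambda_{n-1}$, whose exponent in \eqref{e:product} is $2n$. For (iii), the exponents of $\Lambda_j$ in ranks $n$ and $n-1$ have ratio $2n(2n-1)/(n^2-j^2)$, which exceeds $3$. For $j=1$ this ratio equals $4$ if $n=2$ and is less than $4$ if $n\ge3$.
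\end{proof}

For more holes we prove a weaker statement, which allows denominators in $d$. We do not know whether they occur when $k\ge3$.

\begin{thm}\label{t:k}
For every $k\ge1$, equation \eqref{e:product} holds with each $\Lambda_j$ a polynomial over $\Q(d)$ in the remaining weights. The $\bn{1}$th power of $\det G_1$ divides $\det G_n$ in the ring of integer polynomials in all the weights.
\end{thm}

\section{Globalisation and localisation}\label{s:glob}

\subsection{Layered modules}

An \emph{annular module} over a domain $R$ is a sequence of $R$-modules $M_n$ on which the diagrams act.

\begin{defn}
An annular module is \emph{layered} if there are finite sets $\cX_j\subset M_j$ with the following properties.
\begin{enumerate}
\item[(i)] The elements $cX$, for $j\le n$, $c\in\cC_{j,n}$ and $X\in\cX_j$, form a basis of $M_n$.
\item[(ii)] For $j\ge1$ the span $R\cX_j$ is stable under $\tau$.
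\item[(iii)] The set $\cX_0$ has at most one element, and an essential loop acts on it by a scalar $z$.
\end{enumerate}
We say that $cX$ has \emph{level} $j$. The basis elements of level less than $j$ span a submodule $M^{<j}$, namely the one generated by $M_0,\ldots,M_{j-1}$.
\end{defn}

Let $R$ be the ring of complex polynomials in the weights, and let $M_n$ be the free $R$-module on the states of rank $n$. A diagram acts by being glued to the outside of the disc. Each closed curve is then replaced by the weight of the set of inner holes that it encloses. Define $M'$ in the same way, using the outer holes. The parameter $z$ is the same for both modules, and
\begin{equation}\label{e:inv}
\langle Dm,m'\rangle=\langle m,D^*m'\rangle .
\end{equation}
A chord is \emph{separating} if it has holes on both sides. A \emph{core} is a state all of whose chords are separating.

\begin{lem}
The modules $M$ and $M'$ are layered, with $\cX_j$ the set of cores of rank $j$. For $j\ge1$, all orbits of $\tau$ on $\cX_j$ have length $2j$.
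\end{lem}

\begin{proof}
Each non-separating chord of a state cuts off a disc without holes. These chords are the non-propagating arcs of a unique $c\in\cC_{j,n}$, and the separating chords then determine a unique core $X$ such that the state is $cX$. Conversely every $cX$ is a state with $j$ separating chords.

Clearly $\tau^{2j}$ fixes each core. Every leaf of a core contains a hole, and $\tau$ moves the position of the leaf containing that hole on by one. So no smaller power of $\tau$ fixes a core.
\end{proof}

Let $\mu_j$ be the number of these orbits. For $k=2$ the tree of a core is a path with a hole at each end, so $\mu_j=1$.

\subsection{Lowest weight vectors}

A vector is of \emph{lowest weight} if every cap kills it, that is, if all its localisations to smaller rank vanish. By \eqref{e:inv}, a lowest weight vector in $M_j$ is orthogonal to $M_j'^{<j}$, and likewise with $M$ and $M'$ exchanged.

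For any layered module $M$, define
\[
\Phi_n:M_n\to\bigoplus_{i\le n}(R\cX_i)^{\cC_{i,n}}
\]
by taking the $(i,c)$ component of $\Phi_n(m)$ to be the level $i$ part of $c^*m\in M_i$. This map is block triangular with respect to level. Its diagonal blocks are the matrices $\cG_{i,n}(\tau)$, where $\tau$ acts on $R\cX_i$ and is read as $z$ when $i=0$. The determinant of the $i$th block is the product of the $\det\cG_{i,n}(v)$ over the eigenvalues $v$ of $\tau$. Write $\Delta_n=\det\Phi_n$, and let $\Phi_n'$ consist of the components with $i<n$.

\begin{lem}\label{l:lift}
Let $M$ be a layered module over a domain $R$ with fraction field $K$, and let $j\ge1$.
\begin{enumerate}
\item[(i)] If $\Delta_{j-1}\ne0$, then $\ker\Phi'_j$ is the set of lowest weight vectors in $M_j$.
\item[(ii)] If $\Delta_j\ne0$, then for each $X\in R\cX_j$ there is a unique lowest weight vector $\xi(X)\in X+KM_j^{<j}$. The map $\xi$ commutes with $\tau$, and $\Delta_j\xi(X)\in M_j$.
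\end{enumerate}
\end{lem}

\begin{proof}
Lowest weight vectors lie in $\ker\Phi_j'$, because $c^*$ factors through a cap when $c\in\cC_{i,j}$ and $i<j$. Conversely let $m\in\ker\Phi'_j$ and let $c^*$ be a cap. For $c'\in\cC_{i,j-1}$ the diagram $cc'$ is monic, so the level $i$ part of $c'^*c^*m$ is zero. Thus $\Phi_{j-1}(c^*m)=0$, and hence $c^*m=0$. This proves (i).

In (ii), Theorem~\ref{t:cell} shows that $\Delta_{j-1}\ne0$ as well. The restriction of $\Phi'_j$ to $M_j^{<j}$ has determinant $\Delta_j$. Existence, uniqueness and the last assertion now follow from (i) and Cramer's rule. Uniqueness implies that $\xi\tau=\tau\xi$.
\end{proof}

We return to the modules of states. Here the eigenvalues of $\tau$ are roots of unity, so every $\Delta_j$ is non-zero. Write $\xi'$ for the lifting map of $M'$, let $\xi$ and $\xi'$ be the identity in rank $0$, and put
\[
L_j=\bigl(\langle\xi(X),\xi'(X')\rangle\bigr)_{X,X'\in\cX_j}=\bigl(\langle\xi(X),X'\rangle\bigr)_{X,X'\in\cX_j}.
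\]
We shall use the identity
\begin{equation}\label{e:recip}
\prod_{v^{2i}=1}(T_{2j}-v^2-v^{-2})=(T_{2ij}-2)^2,
\end{equation}
whose right hand side is symmetric in $i$ and $j$. It follows from $\prod_{\omega^i=1}(t+t^{-1}-\omega-\omega^{-1})=t^i+t^{-i}-2$.

\begin{prop}\label{p:block}
Equation \eqref{e:product} holds with the rational functions
\[
\Lambda_j=(T_j^2-z^2)\prod_{i=1}^{j-1}(T_{2ij}-2)^{2\mu_i}\cdot\det L_j .
\]
\end{prop}

\begin{proof}
We globalise the lowest weight vectors. The vectors $c\,\xi(X)$ form a basis of $KM_n$ that is unitriangular with respect to the states, and similarly for $M'$. By \eqref{e:inv},
\[
\langle c\,\xi(X),c'\xi'(X')\rangle=\langle c'^*c\,\xi(X),\xi'(X')\rangle .
\]
This vanishes if $c'^*c$ or its reflection factors through a cap. So the form is block diagonal with respect to level. The block of level $0$ has determinant $\det\cG_{0,n}(z)$. The block of level $i\ge1$ has determinant $\det\cG_{i,n}(\tau)\,(\det L_i)^{\bn{i}}$. On $K\cX_i$, each $2i$th root of unity is an eigenvalue of $\tau$ of multiplicity $\mu_i$. Now apply Theorem~\ref{t:cell} and \eqref{e:recip}, and collect the factors with exponent $\bn{j}$.
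\end{proof}

\section{Good parametrisations}\label{s:good}

We adjoin to $R$ a unit $q$ with $d=-q-q^{-1}$, and let $K$ be the fraction field. Write $\{m\}=q^m-q^{-m}$ and $[m]=\{m\}/\{1\}$, and note that $T_m=(-1)^m(q^m+q^{-m})$. The vectors $\xi(X)$ are defined without reference to $q$. So any of their coefficients that lies in $R$ is a polynomial in the weights. Put
\[
\kappa^{(i)}_{j,u}=\prod_{m=i}^{j-1}(T_{2m}-u^2-u^{-2}),\qquad
\theta_{j,u}=\begin{cases}T_j-(-1)^juz&\text{if }u=\pm1,\\ 1&\text{otherwise,}\end{cases}
\]
and $\kappa_{j,u}=\kappa^{(1)}_{j,u}$.

\subsection{Two central elements}

Draw the core circle of the annulus across $2n$ radial strings, and smooth every crossing. At string $p$, the smoothing that leads the inner end towards string $p+1$ is called positive and has weight $q^{1/2}$. The other smoothing has weight $q^{-1/2}$. Let $F$ be the weighted sum of the resulting diagrams, and obtain $\bar F$ by replacing $q$ with $q^{-1}$. In rank $0$ both are the essential loop.

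These well-known elements are the Kauffman brackets of a loop passing over, or under, all the strings. By invariance under the second Reidemeister move, they commute with every diagram. Any non-constant choice of smoothings produces a cap. So in rank $n\ge1$, modulo diagrams that factor through a cap,
\[
F\equiv q^n\tau+q^{-n}\tau^{-1},\qquad \bar F\equiv q^{-n}\tau+q^n\tau^{-1}.
\]
On a lowest weight vector of rank $j$ on which $\tau=u$, they therefore act by
\[
f_{j,u}=q^ju+q^{-j}u^{-1}\quad\text{and}\quad \bar f_{j,u}=q^{-j}u+q^ju^{-1}.
\]
On $M^{<1}$ both act by $z$.

We also use the combination (compare \cite{IM})
\[
Y_m=F^2+\bar F^2-T_{2m}F\bar F+T_{2m}^2-4 .
\]
It is invariant under $q\mapsto q^{-1}$, so its coefficients lie in $\Z[d]$. In rank $n\ge1$, substitution gives
\begin{equation}\label{e:Y}
Y_m\equiv(T_{2n}-T_{2m})(\tau^2+\tau^{-2}-T_{2m}).
\end{equation}
Taking $n=m$, we see that $Y_m$ maps $M^{<m+1}$ into $M^{<m}$ in any layered module.

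\subsection{Making the rotation generic}

Formula \eqref{e:Y} produces lowest weight vectors, but with unwanted denominators $T_{2j}-T_{2m}$. The next result removes them.

\begin{prop}\label{p:univ}
Let $1\le i\le j$, and let $X\in\C\cX_j$ satisfy $\tau X=uX$. There is a $\C[d]$-linear combination $\Pi$ of $(j,j)$-diagrams such that
\[
\kappa^{(i)}_{j,u}\,\xi(X)\equiv\Pi X\pmod{KM^{<i}_j}.
\]
\end{prop}

\begin{proof}
Let $t$ be an indeterminate. Let $U_n$ be the $\C[d,t^{\pm1}]$-module spanned by the $(j,n)$-diagrams $D$, subject to $D\tau=tD$, and to $D=0$ whenever $D$ has fewer than $2i$ propagating strings.

A diagram with $2l\ge2i$ propagating strings is uniquely $cE$, where $c\in\cC_{l,n}$ and $E^*$ is a monic $(l,j)$-diagram. Since $E\tau^{2j}=\tau^{2l}E$, right multiplication by $\tau$ acts freely on the diagrams $E$, with finitely many orbits. Hence $U$ is layered, with orbit representatives as the sets $\cX_l$ for $i\le l\le j$. The eigenvalues $v$ of $\tau$ on the span of $\cX_l$ satisfy $v^{2l}=t^{2j}$.

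If we specialise $d$ to any complex number, these eigenvalues remain transcendental. By Theorem~\ref{t:cell}, the determinant $\Delta_j$ of $U$ is therefore non-zero and has no non-constant factor in $\C[d]$. By Lemma~\ref{l:lift}, the identity diagram has a lowest weight lift $\xi(1)$, on which $\tau=t$, and $\Delta_j\xi(1)\in U_j$.

On the other hand $Y_i\cdots Y_{j-1}$ kills $U^{<j}$, so it has the same effect on $1$ as on $\xi(1)$. By \eqref{e:Y},
\[
Y_i\cdots Y_{j-1}\cdot1=\pm\prod_{m=i}^{j-1}(T_{2j}-T_{2m})\cdot\kappa^{(i)}_{j,t}\,\xi(1).
\]
Thus $\kappa^{(i)}_{j,t}\xi(1)$ has two coprime denominators, namely $\Delta_j$ and an element of $\C[d]$. It therefore lies in $U_j$.

Now put $t=u$ and apply the homomorphism $D\mapsto DX$ to $M/M^{<i}$. The image is a lowest weight vector of the form $\Pi X$, with level $j$ part $\kappa^{(i)}_{j,u}X$. The result follows from uniqueness in Lemma~\ref{l:lift}, applied to $M/M^{<i}$.
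\end{proof}

\begin{cor}\label{c:int}
With $X$ as above, $\theta_{j,u}\kappa_{j,u}\,\xi(X)\in M_j$.
\end{cor}

\begin{proof}
Take $i=1$ in the proposition, and apply $F-z$ and $\bar F-z$, which kill $M^{<1}$. Both $(f_{j,u}-z)\kappa_{j,u}\xi(X)$ and $(\bar f_{j,u}-z)\kappa_{j,u}\xi(X)$ then lie in $M_j$. If $u\ne\pm1$, the two linear factors are coprime in $R$. If $u=\pm1$, both equal $\pm\theta_{j,u}$.
\end{proof}

\subsection{The pole in $z$}

In this subsection $u=\pm1$, $\theta=\theta_{j,u}$, and $\kk$ is the fraction field of $R/(\theta)$. Let $b_0$ be the state of rank $j$ whose chords are all nested about position $0$ and whose holes all lie in the leaf at position $j$.

\begin{lem}\label{l:sing}
The lowest weight vectors in $\kk\otimes M_j^{<1}$ form a line. This line is spanned by a vector $s$ that has coefficients in $\C(q)$, has $b_0$-coefficient $1$, and satisfies $\tau s=us$.
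\end{lem}

\begin{proof}
For the module $\kk\otimes M^{<1}$ we have $\Delta_j=0$ and $\Delta_{j-1}\ne0$, by Theorem~\ref{t:cell}. So it contains a lowest weight vector $s\ne0$ of rank $j$, by Lemma~\ref{l:lift}(i).

Let $\mathsf p$ be the Jones--Wenzl idempotent \cite{Wz} on the points $1,\ldots,2j$. It exists over $\Q(d)\subset\kk$. It fixes every lowest weight vector, and it kills every state with an empty leaf at one of the positions $1,\ldots,2j-1$. The only state of level $0$ with no such leaf is $b_0$. Hence $s=\mathsf ps$ is $\mathsf pb_0$ times the $b_0$-coefficient of $s$. This proves everything except the last assertion.

We now know that $\tau s=vs$ for a root of unity $v$. Applying $F$ gives $f_{j,v}=z=f_{j,u}$ in $\kk$, and so $v=u$.
\end{proof}

For $X$ as in Proposition~\ref{p:univ}, that proposition and Corollary~\ref{c:int} show that $\theta\xi(X)$ can be reduced modulo $\theta$, and that the reduction lies in $\kk\otimes M^{<1}_j$. It is of lowest weight, so
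\begin{equation}\label{e:res}
\theta\,\xi(X)\bmod\theta\ \text{ is a multiple of }s.
\end{equation}

\subsection{Proof of the product formulae}

\begin{proof}[Proof of Theorem \ref{t:k}]
The form is invariant under $\tau$. So $\det L_j$ is a constant times the product of the determinants of the blocks pairing the $u$- and $u^{-1}$-eigenspaces of $\C\cX_j$. By Corollary~\ref{c:int}, the entries of such a block become polynomial over $\C(d)$ on multiplication by $\theta_{j,u}$. For $u=\pm1$ the resulting matrix has rank at most one modulo $\theta_{j,u}$, by \eqref{e:res}. So the determinant of the block has at most a simple pole there.

Since $\theta_{j,1}\theta_{j,-1}=T_j^2-z^2$, each $\Lambda_j$ of Proposition~\ref{p:block} is polynomial over $\C(d)$. By \eqref{e:product} and induction, it is defined over $\Q$.

Finally $\Lambda_1=\det G_1$. Consider the weights of the splittings that separate every hole from its mirror image. These occupy exactly one entry in each row and column of $G_1$, so the product of those entries has coefficient $\pm1$ in $\det G_1$. Thus $\det G_1$ is primitive over $\Z[d]$, and Gauss's lemma gives the divisibility.
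\end{proof}

From now on $k=2$. We write $X$ for the core of rank $j$ with $A$ in the leaf at position $0$ and $B$ in the leaf at position $j$. For $u^{2j}=1$ put $X_u=\sum_{p=0}^{2j-1}u^{-p}\tau^pX$, so that $\tau X_u=uX_u$, and define
\begin{equation}\label{e:P}
\lambda_{j,u}=\langle\xi(X_u),X\rangle,\qquad P_{j,u}=\theta_{j,u}\,\kappa_{j,u}\,\lambda_{j,u}.
\end{equation}
As $(F-z)Y_1\cdots Y_{j-1}$ kills $M^{<j}$, we have explicitly
\begin{equation}\label{e:explicit}
\lambda_{j,u}=\frac{\langle(F-z)Y_1\cdots Y_{j-1}X_u,X\rangle}{(f_{j,u}-z)\prod_{m=1}^{j-1}(T_{2j}-T_{2m})(u^2+u^{-2}-T_{2m})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Each $P_{j,u}$ is a polynomial, by Corollary~\ref{c:int}. The matrix $L_j$ is circulant, with eigenvalues $\lambda_{j,u}$. By the symmetry of \eqref{e:recip},
\[
\prod_{u^{2j}=1}\kappa_{j,u}=\prod_{i=1}^{j-1}(T_{2ij}-2)^2 .
\]
So the function $\Lambda_j$ of Proposition~\ref{p:block} is $\prod_uP_{j,u}$. It is therefore a polynomial with rational coefficients.

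Let $G_n^{\rm top}$ be obtained from $G_n$ by keeping only the entries of degree $n$. As observed in \cite[\S3]{PZ}, setting all weights other than $d$ and $z_1$ to zero makes $G_n^{\rm top}$ diagonal, with monomials on the diagonal. Hence $\det G_n$ has a coefficient equal to $1$. Gauss's lemma and induction on $n$ now show that each $\Lambda_n$ is a primitive integer polynomial.
\end{proof}

\section{The irreducible factors}\label{s:irr}

\subsection{Some low rank calculations}

For $j=1$ and $u=\pm1$, solving the cap equation gives
\[
P_{1,u}=(d+uz)(z_1+uz_3)-(x_1+uy_1)(x_2+uy_2).
\]
These are two distinct irreducible quadrics, and their product is the value of $\det G_1$ found in \cite{PZ}. So Theorem~\ref{t:main}(ii) holds for $j=1$, and the two factors are not proportional.

The case $j=2$ is included only as an illustration. Put $S=x_1x_2+y_1y_2$, $S'=x_1y_2+y_1x_2$ and $E_i=x_i^2+y_i^2-udx_iy_i+d^2-4$. Then
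\[
P_{2,\pm\mathrm i}=d\,(dz_1^2-dz_3^2-Sz_1+S'z_3),
\]
and for $u=\pm1$,
\begin{multline*}
P_{2,u}=(T_2-uz)\bigl((d^2-4)(z_1^2+z_3^2+2uz-4)\\
-z_1(dS-2uS')-z_3(dS'-2uS)\bigr)+2E_1E_2 .
\end{multline*}
The resulting terms of top degree in $\det G_2$ agree with those in \cite[\S4]{PZ}.

\subsection{Irreducibility}

For the rest of the paper we assume $j\ge2$. Number the regions of the shape of $X$ by $0,\ldots,j$, starting at position $0$. Write $(\alpha,\beta)$ for the state of this shape with $A$ in region $\alpha$ and $B$ in region $\beta$. Thus $X=(0,j)$ and $\tau^jX=(j,0)$.

A pairing $\langle b,X\rangle$ has degree $j$ only if $b=(\alpha,\beta)$ for some $\alpha,\beta$. In that case
\begin{equation}\label{e:mono}
\langle(\alpha,\beta),X\rangle=
\begin{cases}x_2^{\alpha}\,z_1^{\beta-\alpha}\,y_2^{j-\beta}&\text{if }\alpha\le\beta,\\
x_2^{\beta}\,z_3^{\alpha-\beta}\,y_2^{j-\alpha}&\text{if }\alpha\ge\beta.\end{cases}
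\end{equation}
The coefficients of $\xi(X_u)$ lie in $\C(d,z)[x_1,y_1]$. It follows that $\lambda_{j,u}$ is monic of degree $j$ in $z_1$.

\begin{lem}\label{l:top}
The homogeneous part of $P_{j,u}$ of highest degree is a power of $d$ times
\[
Q=z_1^{j-2}(dz_1-x_1x_2)(dz_1-y_1y_2)+u^jz_3^{j-2}(dz_3-x_1y_2)(dz_3-y_1x_2).
\]
Moreover $Q$ is a power of $d$ times an irreducible polynomial.
\end{lem}

\begin{proof}
The vector $\xi(X)$ differs from $X$ by a combination of non-core states, and is orthogonal to all non-core states. So $L_j$ is the Schur complement in $G_j$ of the block of non-core states. The corresponding block of $G_j^{\rm top}$ is invertible, by the specialisation used in the proof of Theorem~\ref{t:main}(i). Multiplying all weights by a scalar and letting it tend to infinity, we see that the part of $L_j$ of degree $j$ is the Schur complement in $G_j^{\rm top}$.

The matrix $G_j^{\rm top}$ is block diagonal with respect to shape, and within a block the pairing is a product over the chords. The only cores with the shape of $X$ are $(0,j)$ and $(j,0)$. Consider
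\[
\eta=(0,j)-\frac{x_1}{d}(1,j)-\frac{y_1}{d}(0,j-1)+\frac{x_1y_1}{d^2}(1,j-1).
\]
Its pairing with a state of the same shape factorises. The factor from the first chord is $x_1-(x_1/d)d=0$ if region $0$ of that state is empty. Likewise the factor from the last chord vanishes if region $j$ is empty. So $\eta$ is orthogonal to all non-core states of this shape, and it computes the Schur complement. We have
\begin{align*}
\langle\eta,(0,j)\rangle&=(z_1-x_1x_2/d)\,z_1^{j-2}\,(z_1-y_1y_2/d),\\
\langle\eta,(j,0)\rangle&=(z_3-x_1y_2/d)\,z_3^{j-2}\,(z_3-y_1x_2/d).
\end{align*}
Thus the part of $\lambda_{j,u}$ of degree $j$ is $Q/d^2$. The top part of $\theta_{j,u}\kappa_{j,u}$ is a power of $d$, which proves the first assertion.

As $Q$ is homogeneous, it suffices to prove that it is irreducible at $d=1$. There $Q=Q_0-x_1Q_1$, with $Q_0$ and $Q_1$ independent of $x_1$, and
\[
Q_0=z_1^{j-1}(z_1-y_1y_2)+u^jz_3^j-u^jz_3^{j-1}y_1x_2 .
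\]
This is linear in $x_2$ with coprime coefficients, so it is irreducible. It does not divide $Q_1$, which is non-zero and has smaller degree in $z_1$. Hence $Q$ is irreducible at $d=1$.
\end{proof}

\begin{lem}\label{l:pole}
If $u=\pm1$, then $\theta_{j,u}$ does not divide $P_{j,u}$.
\end{lem}

\begin{proof}
Let $s$ be as in Lemma~\ref{l:sing}, and let $s'$ be its analogue for $M'$. The only state of level $0$ whose pairing with $X$ involves $x_2^j$ is $b_0$. So $x_2^j$ has coefficient $1$ in $\langle s,X\rangle$, and in particular $\langle s,X\rangle\ne0$ in $\kk$. Symmetrically $\langle X,s'\rangle\ne0$.

Suppose that $\xi(X_u)$ had no pole along $\theta_{j,u}=0$. Its reduction would be of lowest weight, and hence orthogonal to $s'\in\kk\otimes M_j'^{<j}$. Since $s'$ is of lowest weight, it is also orthogonal to $\xi(X_u)-X_u$. This would give $0=\langle X_u,s'\rangle=2j\langle X,s'\rangle$, a contradiction.

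So the multiple of $s$ in \eqref{e:res} is non-zero. Pairing it with $X$ shows that $P_{j,u}\ne0$ in $\kk$.
\end{proof}

\begin{prop}\label{p:irr}
We have $P_{j,u}=\gamma P^\circ_{j,u}$, where $P^\circ_{j,u}$ is irreducible of degree $j$ in $z_1$, and $\gamma\in\C[d]$ is a monic divisor of $\kappa_{j,u}$.
\end{prop}

\begin{proof}
Top homogeneous parts are multiplicative. By Lemma~\ref{l:top}, some irreducible factor of $P_{j,u}$ has a top part of degree $j$ in $z_1$. The cofactor is then independent of $z_1$, so it divides the leading coefficient $\theta_{j,u}\kappa_{j,u}$. Now apply Lemma~\ref{l:pole}.
\end{proof}

\subsection{Some coefficients in general rank}

To find $\gamma$ we compute some coefficients of $\lambda_{j,u}$, regarded as a polynomial over $\C(d,z)$. We write $\qbin{a}{b}=[a]!/([b]!\,[a-b]!)$, which is a polynomial in $d$.

\begin{prop}\label{p:coeff}
\begin{enumerate}
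\item[(i)] For $1\le l\le j$, the coefficient of $z_1^l(x_1x_2)^{j-l}$ in $\lambda_{j,u}$ is $\qbin{j+l-1}{j-l}\big/\kappa^{(l)}_{j,u}$.
\item[(ii)] The coefficient of $z_1^{j-1}x_1y_2$ in $\lambda_{j,u}$ is $(u+u^{-1})[j-1]\big/\kappa^{(j-1)}_{j,u}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that a diagram is applied to a core of rank $j$. Each loop enclosing $A$ alone uses a chord of the core, and so does each separating chord of the result. By Proposition~\ref{p:univ}, the coefficient in $\xi(X_u)$ of a state of level $l\ge1$ is therefore a polynomial over $\C(d)$ of degree at most $j-l$ in $x_1$. The same count applies to $y_1$, so the total degree in $x_1$ and $y_1$ is at most $j-l$.

Number the boundary intervals of a core of rank $l$ by $r\in\Z/2l\Z$, starting from the leaf containing $A$. Let $e_l(r)$ be the state of rank $j$ and level $l$ whose non-separating chords are all nested about position $0$ and lie in interval $r$ of its core. Let $g_l(r)$ be the coefficient of $x_1^{j-l}e_l(r)$ in $\xi(X_u)$. Then $g_j(r)=u^r$, and we put $g_{j+1}=0$. Since $e_l(0)=(j-l,j)$, equation \eqref{e:mono} shows that the coefficient in (i) is $g_l(0)$.

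Expand $F$ on the core of rank $m$ that has $A$ at position $0$. The two constant smoothings give $q^m\tau+q^{-m}\tau^{-1}$. A loop around $A$ alone needs a cap at position $0$, so at most one such loop forms. Hence the only other terms whose degree in $x_1$ equals their drop in level are those with a single cap, placed at position $0$.

In such a term, strings $1,\ldots,r$ are smoothed negatively and the others positively, for some $1\le r\le2m-1$. The term has coefficient $q^{m-r}x_1$. It has one non-separating chord, which is at position $r$ and lies in interval $r-1$ of the core of rank $m-1$.

Now $F$ commutes with monic diagrams, and $F\xi(X_u)=f_{j,u}\xi(X_u)$. Comparing coefficients of $x_1^{j-l}e_l(r)$ gives, for $1\le l\le j$,
\begin{equation}\label{e:rec}
f_{j,u}\,g_l(r)=q^lg_l(r+1)+q^{-l}g_l(r-1)+\sum_{\rho}q^{l-\rho}g_{l+1}(\rho+1),
\end{equation}
where $\rho$ runs over the integers $0\le\rho\le2l$ congruent to $r$ modulo $2l$. Using $\bar F$ gives the same equation with $q$ inverted.

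Fix $1\le l<j$, and put
\[
a=\{j+l\}u-\{j-l\}u^{-1},\qquad \bar a=\{j+l\}u^{-1}-\{j-l\}u.
\]
At $(l,r)=(l,0)$, take $q^l$ times \eqref{e:rec} minus $q^{-l}$ times its conjugate. At $(l,1)$ and at $(l+1,1)$, take $q^{-l}$ times \eqref{e:rec} minus $q^l$ times its conjugate. The three results are
\begin{align*}
\{2l\}\bigl(g_l(1)+g_{l+1}(1)\bigr)&=a\,g_l(0),\\
\{1\}g_{l+1}(2)&=\bar a\,g_l(1)-\{2l\}g_l(0),\\
\{1\}g_{l+1}(2)&=-\bar a\,g_{l+1}(1)+\{2l+1\}g_{l+1}(0).
\end{align*}
Hence
\begin{align*}
\{2l\}\{2l+1\}\,g_{l+1}(0)&=\bigl(a\bar a-\{2l\}^2\bigr)g_l(0)\\
&=\{j+l\}\{j-l\}(T_{2l}-u^2-u^{-2})\,g_l(0).
\end{align*}
Together with $g_j(0)=1$, this proves (i).

For (ii), apply the cap at position $0$ to $\xi(X_u)$, and take the coefficient of $x_1$ in level $j-1$. The only contributions come from $X$ and from the states whose one non-separating chord is at position $0$ or $\pm1$. Since $\tau\xi(X_u)=u\xi(X_u)$, we obtain for $g=g_{j-1}$ the system
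\[
d\,g(r)+u^{-1}g(r+1)+u\,g(r-1)=-\delta_{r,0}\qquad(r\in\Z/(2j-2)\Z).
\]
This is non-singular over $\C(d)$. Substitution shows that its solution is
\[
g(r)=u^r\bigl([2j-2-r]+u^2[r]\bigr)\big/\kappa^{(j-1)}_{j,u}\qquad(0\le r\le2j-2).
\]
By \eqref{e:mono}, the coefficient we want comes from the state $(0,j-1)=\tau^je_{j-1}(j-1)$. It therefore equals $u^{-j}g(j-1)$, which is the stated value.
\end{proof}

\begin{lem}\label{l:vanish}
Let $q_0\in\C$ be such that $q_0^2$ has order $e>1$ dividing $j$. If $u^2\ne1$ is a power of $q_0^2$, then $P_{j,u}$ vanishes identically at $q=q_0$.
\end{lem}

\begin{proof}
The module $KM^{<e}$ is spanned by common eigenvectors of $F$ and $\bar F$, namely the globalised lowest weight vectors. The pairs of eigenvalues are $(z,z)$ and $(f_{i,v},\bar f_{i,v})$, for $1\le i<e$ and $v^{2i}=1$. Note that
\[
f_{i,v}-\bar f_{i,v}=\{i\}(v-v^{-1}).
\]
So $F-\bar F$ kills the eigenvectors with $v=\pm1$, and acts on $\xi(X_u)$ by a scalar with a simple zero at $q_0$.

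If $v\ne\pm1$, then at $q_0$ we have $f_{i,v}\ne\bar f_{i,v}$ but $f_{j,u}=\bar f_{j,u}$. So one of $F-f_{i,v}$ and $\bar F-\bar f_{i,v}$ acts on $\xi(X_u)$ by a scalar that is non-zero at $q_0$. Choose one such operator for each of these pairs $(i,v)$, and multiply them all together with $F-\bar F$. The product preserves $M$ and kills $KM^{<e}$. It acts on $\xi(X_u)$ by a scalar with a simple zero at $q_0$.

Applying this product to the congruence of Proposition~\ref{p:univ}, with $i=e$, shows that $\kappa^{(e)}_{j,u}\xi(X_u)$ has at most a simple pole at $q_0$. However
\[
\kappa_{j,u}/\kappa^{(e)}_{j,u}=\prod_{m=1}^{e-1}q^{-2m}(q^{2m}-u^2)(q^{2m}-u^{-2})
\]
has a double zero at $q_0$. The result follows.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{t:main}(ii) and (iii)]
For (ii) we must show that the polynomial $\gamma$ of Proposition~\ref{p:irr} is $c_{j,u}$. By Proposition~\ref{p:coeff}(i), $\gamma$ divides
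\begin{equation}\label{e:div}
\qbin{j+l-1}{j-l}\prod_{m=1}^{l-1}(T_{2m}-u^2-u^{-2})
\end{equation}
for each $1\le l\le j$. Taking $l=1$ shows that $\gamma$ divides
\[
[j]=\pm\prod_{r=1}^{j-1}\bigl(d-2\cos(\pi r/j)\bigr),
\]
which is square-free. Fix $r$, put $q_0=-e^{\pi\mathrm ir/j}$, and let $e$ be the order of $q_0^2$. There are three cases.

If $u^2$ is not a power of $q_0^2$, then $\kappa_{j,u}$ does not vanish at $q_0$, so neither does $\gamma$.

If $u^2=1$, take $l=e$ in \eqref{e:div}. The product over $m$ is non-zero at $q_0$. The binomial is $[j-e+1]\cdots[j+e-1]/[2e-1]!$, and its numerator and denominator each have a simple zero at $q_0$. So again $\gamma$ does not vanish there.

In the remaining case $P_{j,u}$ vanishes at $q_0$, by Lemma~\ref{l:vanish}. As $P^\circ_{j,u}$ is irreducible and involves $z_1$, it is $\gamma$ that vanishes. Thus $\gamma=c_{j,u}$.

For (iii), reflect the disc in the diameter through positions $0$ and $j$. This preserves the pairing and the lowest weight property, fixes $X$, and inverts $\tau$. Hence $P_{j,u}=P_{j,u^{-1}}$.

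Conversely, suppose that $P^\circ_{j,u}$ and $P^\circ_{j',u'}$ are proportional. Comparing degrees in $z_1$ gives $j=j'$, and the case $j=1$ has been dealt with. For $j\ge2$ we have $\lambda_{j,u}=\lambda_{j,u'}$, since both are monic in $z_1$. The leading term in $d$ of the coefficient in Proposition~\ref{p:coeff}(ii) then gives $u+u^{-1}=u'+u'^{-1}$. Therefore $u'=u^{\pm1}$.
\end{proof}

\end{document}
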